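\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Generalized torsion and left-orderability of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has no \textit{generalized torsion} if the conjugates of each nontrivial element generate a semigroup which misses the identity.
We construct a finitely generated solvable group with this property which is not left-orderable, and not even diffuse.
The group is linear, has a bi-orderable subgroup of index two, and has derived length three, which is the least possible.
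For any given $k$, it can be chosen so that all its $k$--generator subgroups are bi-orderable.
In the opposite direction, we show that in a finitely generated amenable group with finite abelianization, every nontrivial element whose normal closure has finite index is a generalized torsion element.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An element $g \ne 1$ of a group $G$ is called a \textit{generalized torsion element} if
\[
(h_1 g h_1^{-1})(h_2 g h_2^{-1}) \cdots (h_m g h_m^{-1}) = 1
\]
for some $m \ge 1$ and $h_1, \dots, h_m \in G$.
Groups with no such element are also known as $R^*$--groups.

A group is \textit{left-orderable} if it carries a total order preserved by all left multiplications, and \textit{bi-orderable} if the order can be chosen to be preserved by right multiplications as well.
Every bi-orderable group is an $R^*$--group.
The converse is true for metabelian groups but fails for solvable groups in general; see \cite[Chapter 4]{MR2}.
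Much of the work on $R^*$--groups concerns the border between these two cases \cite{BL, LMR, MR1}.

Kopytov and Medvedev asked whether every $R^*$--group is at least left-orderable \cite[Problem 16.48]{KM}.
Cai and Clay \cite{CC} recently found a counterexample.
It is an amalgamated free product and contains nonabelian free subgroups.
As far as we know, the problem has remained open for solvable groups, and even for amenable groups.

\begin{question}
\label{question:solvable}
Is every solvable group without generalized torsion left-orderable?
\end{question}

For solvable groups, left-orderability has an algebraic description.
A group is \textit{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$.
It is \textit{diffuse} \cite{Bow} if each nonempty finite subset $S$ contains an element $s$ such that, for every $g \ne 1$, at least one of $gs$, $g^{-1}s$ lies outside $S$.
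Locally indicable groups are left-orderable, and left-orderable groups are diffuse.
Chiswell and Kropholler \cite{CK} proved that left-orderable solvable groups are locally indicable, and this was later extended as follows.

\begin{theorem}[\cite{LW, WM}]
\label{amenable}
An amenable group which is left-orderable, or more generally diffuse, is locally indicable.
\end{theorem}

So Question~\ref{question:solvable} asks whether every nontrivial finitely generated solvable group with finite abelianization has generalized torsion.
We show that the answer is no.

\begin{theorem}
\label{main}
For every $k \ge 1$ there is a finitely generated solvable group without generalized torsion which is neither left-orderable nor diffuse, although all its $k$--generator subgroups are bi-orderable.
\end{theorem}

By Theorem~\ref{amenable}, this follows from the more precise statement below, applied with $n = \max\{3, k+1\}$.

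\begin{theorem}
\label{precise}
For every $n \ge 3$ there is an infinite, finitely generated group $G$ with the following properties.
\begin{enumerate}
\item $G$ has no generalized torsion element.
\item The abelianization of $G$ is finite.
\item Any $n-1$ elements of $G$ lie in a bi-orderable subgroup of index two.
\item $G$ has a metabelian normal subgroup with quotient $(\Z/2)^n$, and $G$ is linear over a field of characteristic zero.
\end{enumerate}
\end{theorem}

\begin{remark}
Property (3) does not imply (1), because a relation among the conjugates of one element may involve any number of conjugators.
Properties (1)--(3) together show that an $R^*$--group with a bi-orderable subgroup of finite index need not be left-orderable.
By (4), the example is also residually finite.
\end{remark}

The group $G$ has derived length at most three.
Our last result shows that this cannot be lowered, and gives a further condition which every amenable example has to meet.

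\begin{theorem}
\label{forced}
Let $H$ be a nontrivial finitely generated amenable group with finite abelianization.
\begin{enumerate}
\item If $H$ is metabelian, then $H$ has a generalized torsion element.
\item If the normal closure of an element $g \ne 1$ has finite index in $H$, then $g$ is a generalized torsion element.
\end{enumerate}
\end{theorem}

In Section~\ref{section:Bieberbach} we construct a Bieberbach group $B$ with finite abelianization in which every element can be killed in a suitable torsion-free quotient.
In Section~\ref{section:Magnus} we extend $B$ by the space of rational cycles of its Cayley graph.
In this extension, a generalized torsion element would give a zero divisor in the group algebra of one of those quotients, which is impossible.
The group $G$ is a subgroup of the extension.
Theorem~\ref{forced} is proved in Section~\ref{section:forced}.

\section{Bieberbach groups with many torsion-free quotients}
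\label{section:Bieberbach}

The groups in this section are higher-dimensional relatives of the Hantzsche--Wendt group \cite{HW}.
For Bieberbach groups with finite abelianization in general, see \cite{HS}.

\subsection{Construction}

Fix $n \ge 3$.
Let $V = \Z^n / 2\Z^n$, and let $X$ be the set of nontrivial homomorphisms $\chi \colon V \to \{\pm 1\}$.
Any $n-1$ elements of $V$, and in particular any two, lie in the kernel of some $\chi \in X$.

Let $B$ be the set of all families $a = (a_\chi)_{\chi \in X}$ of vectors $a_\chi \in \Z^n$ which are congruent to each other modulo $2$.
We write $\bar a \in V$ for their common residue, and define a product on $B$ by
\begin{equation}
\label{product}
(ab)_\chi = a_\chi + \chi(\bar a)\, b_\chi .
\end{equation}
This makes $B$ a group.
Its identity is the zero family, and $(a^{-1})_\chi = -\chi(\bar a) a_\chi$.
The map $a \mapsto \bar a$ is a homomorphism onto $V$, whose kernel is the free abelian group $L = (2\Z^n)^X$.
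Thus $B$ is virtually abelian and finitely presented.

For $\chi \in X$, let $B_\chi = \{ b \in B \mid \chi(\bar b) = 1\}$, a subgroup of index two.
The following two facts are immediate from (\ref{product}).
\begin{gather}
\label{coordinate}
b \mapsto b_\chi \text{ is a homomorphism } B_\chi \to \Z^n, \\
\label{conjugation}
(aba^{-1})_\chi = \chi(\bar a)\, b_\chi \quad \text{for } a \in B,\ b \in B_\chi .
\end{gather}

\begin{lemma}
\label{B_basic}
The group $B$ is torsion-free and has finite abelianization.
\end{lemma}

\begin{proof}
Nontrivial elements of $L$ have infinite order.
If $b \notin L$, choose $\chi \in X$ with $\chi(\bar b) = 1$.
Then $b_\chi \ne 0$, since its residue is $\bar b \ne 0$.
So $b$ has infinite order by (\ref{coordinate}).

Suppose that $l \in L$ has only one nonzero component $l_\chi$, and choose $a \in B$ with $\chi(\bar a) = -1$.
By (\ref{conjugation}) we have $ala^{-1} = l^{-1}$, so $l^2 \in [B,B]$.
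Such elements $l$ generate $L$, and hence $[B,B]$ has finite index.
\end{proof}

\subsection{Torsion-free quotients}

For $b \in B \setminus L$ we put
\[
N(b) = \{ c \in B \mid \bar c \in \{0, \bar b\}, \text{ and } c_\chi \in \Q b_\chi \text{ for all } \chi \in X \text{ with } \chi(\bar b) = 1 \}.
\]
Note that $b \in N(b)$, and that $N(b) \subset B_\chi$ whenever $\chi(\bar b) = 1$.

\begin{lemma}
\label{Nb}
$N(b)$ is a normal subgroup of $B$, and $B/N(b)$ is torsion-free.
\end{lemma}

\begin{proof}
By (\ref{coordinate}), $N(b)$ is a subgroup, and by (\ref{conjugation}) it is normal.
Let $c \in B$ satisfy $c^m \in N(b)$ for some $m \ge 1$.

Suppose that $\bar c \notin \{0, \bar b\}$.
Since $n \ge 3$, there is $\chi \in X$ with $\chi(\bar b) = \chi(\bar c) = 1$.
Then $m c_\chi = (c^m)_\chi \in \Q b_\chi$.
But $b_\chi$ and $c_\chi$ are linearly independent modulo $2$, so one of their $2 \times 2$ minors is odd, and they are independent over $\Q$.
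This is a contradiction.

Hence $\bar c \in \{0, \bar b\}$.
For every $\chi$ with $\chi(\bar b) = 1$ we then have $\chi(\bar c) = 1$, and so $m c_\chi = (c^m)_\chi \in \Q b_\chi$.
Therefore $c \in N(b)$.
\end{proof}

The next proposition is the main property of $B$.

\begin{proposition}
\label{quotients}
For every nontrivial $a \in B$ there are a normal subgroup $N$ of $B$ containing $a$ and a homomorphism $\phi \colon N \to \Q$ such that $B/N$ is torsion-free and $\phi(a) \ne 0$.
\end{proposition}

\begin{proof}
It suffices to find a normal subgroup $N \ni a$ with torsion-free quotient, and $\chi \in X$ with $N \subset B_\chi$ and $a_\chi \ne 0$.
By (\ref{coordinate}), a suitable coordinate of $c \mapsto c_\chi$ then serves as $\phi$.

If $a \notin L$, take $N = N(a)$ and any $\chi$ with $\chi(\bar a) = 1$.

Now let $a \in L$.
Consider the normal subgroup
\[
N_0 = \{ c \in L \mid c_\chi \in \Q a_\chi \text{ for all } \chi \in X\}.
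\]
If $B/N_0$ is torsion-free, take $N = N_0$ and any $\chi$ with $a_\chi \ne 0$.
Otherwise there are $b \notin N_0$ and $m \ge 1$ with $b^m \in N_0$.
Since $L/N_0$ is torsion-free, $b \notin L$.
For every $\chi$ with $\chi(\bar b) = 1$ we have $0 \ne m b_\chi \in \Q a_\chi$, so $a_\chi$ is a nonzero rational multiple of $b_\chi$.
Hence $a \in N(b)$, and we take $N = N(b)$ and any $\chi$ with $\chi(\bar b) = 1$.
\end{proof}

\begin{remark}
The definition of $B$ also makes sense for $n = 2$, but then Proposition~\ref{quotients} fails.
Indeed, the constant families $a$, $b$ given by the two standard basis vectors satisfy the Hantzsche--Wendt relations $ba^2b^{-1} = a^{-2}$ and $ab^2a^{-1} = b^{-2}$.
If $a \in N$, the second relation gives $b^4 \in N$, so $b \in N$.
The first relation then forces $\phi(a) = 0$.
\end{remark}

\section{Rational Magnus extensions and generalized torsion}
\label{section:Magnus}

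In this section we prove Theorem~\ref{precise}.
We use the Magnus embedding \cite{Mag} with rational coefficients.

\subsection{Basic facts on the Magnus extension}

Fix a finite presentation
\[
B = \langle x_1, \dots, x_d \mid r_1, \dots, r_\ell \rangle = F/R,
\]
where $F$ is free on $x_1, \dots, x_d$.
Let $\Lambda = \Q[B]$, and let $e_1, \dots, e_d$ be the standard basis of the left module $\Lambda^d$.
Define
\[
\partial \colon \Lambda^d \to \Lambda, \qquad \partial\Big(\sum_i v_i e_i\Big) = \sum_i v_i (x_i - 1).
\]
This is the boundary map on rational $1$--chains of the Cayley graph of $B$, where $h e_i$ is the edge from $h$ to $h x_i$.
In the semidirect product $\Lambda^d \rtimes B$, with multiplication $(v,a)(v',a') = (v + av', aa')$, the set
\[
E = \{ (v, a) \mid \partial v = a - 1 \}
\]
is a subgroup.
It contains the elements $(e_i, x_i)$, so the projection $\pi \colon E \to B$ is onto.
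We identify the kernel of $\pi$ with the space of cycles $C = \ker \partial$.
An element $h \in E$ acts on $C$ by conjugation as multiplication by $\pi(h)$.

Let $\theta \colon F \to E$ be the homomorphism with $\theta(x_i) = (e_i, x_i)$.
For $r \in R$, the element $\theta(r) \in C$ is the cycle traced by the closed path which starts at $1$ and reads $r$.
Since the Cayley graph is connected, $\theta(R)$ is the group of all integral cycles.
Hence
\begin{equation}
\label{cycles}
\text{every element of $C$ has a positive integer multiple in $\theta(R)$.}
\end{equation}
In particular, $\theta(r_1), \dots, \theta(r_\ell)$ generate $C$ as a $\Lambda$--module.

Let $N$ be a normal subgroup of $B$.
Reduction modulo $N$ is a homomorphism $E \to \Q[B/N]^d \rtimes B/N$.
It restricts to a homomorphism
\[
f_N \colon \pi^{-1}(N) \to \Q[B/N]^d,
\]
which sends $(v,a)$ to the reduction of $v$ and satisfies
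\begin{equation}
\label{equivariant}
f_N(hgh^{-1}) = \pi(h) f_N(g) \quad \text{for } h \in E,\ g \in \pi^{-1}(N).
\end{equation}

\begin{lemma}
\label{detection}
Let $g = (v,a) \in \pi^{-1}(N)$.
If there is a homomorphism $\phi \colon N \to \Q$ with $\phi(a) \ne 0$, then $f_N(g) \ne 0$.
\end{lemma}

\begin{proof}
Choose a set $T \ni 1$ of coset representatives for $N$ in $B$.
Define $\psi(ct) = \phi(c)$ for $c \in N$ and $t \in T$, and extend $\psi$ to a $\Q$--linear map $\Lambda \to \Q$.
For $c \in N$ and $h \in B$ we have $\psi(ch) = \phi(c) + \psi(h)$.
Therefore
\[
\psi(\partial(h e_i)) = \psi(h x_i) - \psi(h)
\]
depends only on $i$ and on the coset $Nh$.
So $\psi \circ \partial$ factors through a linear map on $\Q[B/N]^d$.
Since $\psi(\partial v) = \psi(a) - \psi(1) = \phi(a) \ne 0$, the reduction of $v$ is nonzero.
\end{proof}

\subsection{Absence of generalized torsion}

We need the following case of the zero divisor conjecture.

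\begin{theorem}[Brown \cite{Br}, Farkas--Snider \cite{FS}]
\label{domain}
If $\Gamma$ is a finitely generated, torsion-free, virtually abelian group, then $\Q[\Gamma]$ has no zero divisors.
\end{theorem}

\begin{proposition}
\label{E_no_torsion}
The group $E$ has no generalized torsion element.
\end{proposition}

\begin{proof}
Let $g = (v, a)$ be a nontrivial element of $E$.
We first choose a normal subgroup $N \ni a$ of $B$ such that $B/N$ is torsion-free and $f_N(g) \ne 0$.
If $a \ne 1$, it is provided by Proposition~\ref{quotients} and Lemma~\ref{detection}.
If $a = 1$, then $v \ne 0$, and by Lemma~\ref{B_basic} we may take $N = \{1\}$.

Let $m \ge 1$ and $h_1, \dots, h_m \in E$.
By (\ref{equivariant}),
\[
f_N\big((h_1 g h_1^{-1}) \cdots (h_m g h_m^{-1})\big) = \alpha f_N(g),
\]
where $\alpha$ is the image of $\pi(h_1) + \cdots + \pi(h_m)$ in $\Q[B/N]$.
The coefficients of $\alpha$ add up to $m$, so $\alpha \ne 0$.
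By Theorem~\ref{domain}, $\alpha f_N(g) \ne 0$.
Thus the product of conjugates is nontrivial.
\end{proof}

\subsection{Bi-orderable subgroups of index two}

The next argument follows the classical way of ordering wreath products and groups of the form $F/[R,R]$; see \cite{MR2}.

\begin{proposition}
\label{E_biorder}
For every $\chi \in X$, the group $E_\chi = \pi^{-1}(B_\chi)$ is bi-orderable.
\end{proposition}

\begin{proof}
We begin with an observation.
Suppose that a left-orderable group $\Gamma$ freely permutes a basis of a rational vector space.
Order each orbit as a copy of $\Gamma$, and order the set of orbits arbitrarily.
This gives a $\Gamma$--invariant total order on the basis.
Calling a nonzero vector positive when its leading coefficient is positive, we obtain a $\Gamma$--invariant order on the additive group of the space.

Let $K = \{ b \in B \mid b_\chi = 0\}$.
This is a subgroup of $L$, so it is free abelian, and it is normal in $B$ by (\ref{conjugation}).
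By (\ref{coordinate}), $B_\chi/K$ is free abelian too.
Since left-orderability is preserved by extensions, $B_\chi$ is left-orderable.
Consider the series of normal subgroups
\[
E_\chi \supset \pi^{-1}(K) \supset \ker f_K \supset \{1\}.
\]
We check that each factor has an order invariant under conjugation by $E_\chi$.

The first factor is the free abelian group $B_\chi/K$, on which conjugation is trivial.
The second embeds equivariantly in $\Q[B/K]^d$ by (\ref{equivariant}).
Here $E_\chi$ acts through $B_\chi/K$, which freely permutes the natural basis, so the observation applies.
Every nontrivial element of $K$ has nonzero image under some homomorphism $K \to \Q$.
Hence Lemma~\ref{detection} gives $\ker f_K \subset C \subset \Lambda^d$.
On $\Lambda^d$ the group $E_\chi$ acts through $B_\chi$, again freely on the natural basis, so the observation applies to the third factor as well.

Call a nontrivial element of $E_\chi$ positive if it is positive in the first factor in which it is nontrivial.
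This defines a bi-ordering.
\end{proof}

\subsection{A subgroup with finite abelianization}

The usual Magnus group $\theta(F) \cong F/[R,R]$ has abelianization $\Z^d$.
Rational coefficients allow us to modify its generators so that the abelianization becomes finite.

\begin{proposition}
\label{finite_abelianization}
There is a finitely generated subgroup $G$ of $E$ with finite abelianization such that $\pi(G) = B$.
\end{proposition}

\begin{proof}
Let $\varepsilon \colon \Lambda^d \to \Q^d$ be the augmentation, applied to each coordinate.
For $u \in F$, let $\sigma_i(u)$ be the exponent sum of $x_i$ in $u$.
Then
\[
\varepsilon(\theta(r)) = (\sigma_1(r), \dots, \sigma_d(r)) \quad \text{for } r \in R.
\]
Since $B$ has finite abelianization, these vectors span $\Q^d$.
So we can choose $z_1, \dots, z_d \in C$ such that $\varepsilon(z_1), \dots, \varepsilon(z_d)$ is the standard basis of $\Q^d$.

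Let $I$ be the augmentation ideal of $\Lambda$, and put $W = IC$.
Then $W$ is normal in $E$, and $C/W$ is central in $E/W$.
We have $I/I^2 \cong H_1(B; \Q) = 0$, and so $IW = W$.
As $I$ is generated by the elements $x_i - 1$ as a left ideal, $W$ is generated as a $\Lambda$--module by the finitely many elements
\[
w_{ij} = (x_i - 1)\,\theta(r_j).
\]
Let $\theta' \colon F \to E$ be the homomorphism with $\theta'(x_i) = (e_i - z_i, x_i)$, and set
\[
G = \langle\, \theta'(x_i),\ w_{ij} \mid 1 \le i \le d,\ 1 \le j \le \ell \,\rangle .
\]
Clearly $\pi(G) = B$.
Let $\lambda \colon G \to \Q$ be a homomorphism.
Since $G$ is finitely generated, it remains to show that $\lambda = 0$.

\begin{claim}
\label{claim_W}
$\lambda$ vanishes on $G \cap W$.
\end{claim}

\begin{proof}
Since $\pi(G) = B$, the group $G \cap W$ is a $\Z[B]$--submodule of $W$, and the restriction of $\lambda$ to it is $B$--invariant.
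It contains all the $w_{ij}$, so it spans $W$ over $\Q$.
Hence the restriction extends uniquely to a $\Q$--linear map $W \to \Q$, which is again $B$--invariant.
Such a map vanishes on $IW = W$.
\end{proof}

\begin{claim}
\label{claim_R}
$\lambda \circ \theta'$ vanishes on $R$.
\end{claim}

\begin{proof}
We have $\theta'(x_i) = (-z_i, 1)\,\theta(x_i)$, and $C/W$ is central in $E/W$.
So for $r \in R$,
\begin{equation}
\label{congruence}
\theta'(r) \equiv \theta(r) - \sum_i \sigma_i(r) z_i \pmod W .
\end{equation}
Denote the right-hand side by $z \in C$.
By the choice of the $z_i$, we have $\varepsilon(z) = 0$.
By (\ref{cycles}), $mz = \theta(s)$ for some $m \ge 1$ and $s \in R$.
All exponent sums of $s$ vanish, so $s \in [F,F]$.
Applying (\ref{congruence}) to $s$ and to $r$, we get
\[
\theta'(s) \equiv \theta(s) = mz \equiv \theta'(r^m) \pmod W .
\]
Thus $\theta'(r^m s^{-1}) \in G \cap W$, and Claim~\ref{claim_W} gives $m \lambda(\theta'(r)) = \lambda(\theta'(s))$.
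The right-hand side is zero because $s \in [F,F]$.
\end{proof}

By Claim~\ref{claim_R}, $\lambda \circ \theta'$ factors through $B$.
As $B$ has finite abelianization, $\lambda \circ \theta' = 0$.
Also $\lambda(w_{ij}) = 0$ by Claim~\ref{claim_W}.
So $\lambda$ vanishes on all the generators of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{precise}}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $G$ be the group of Proposition~\ref{finite_abelianization}.
It is infinite because it maps onto $B$, and it satisfies (2).
Property (1) is inherited from $E$ (Proposition~\ref{E_no_torsion}).

The images in $V$ of any $n-1$ elements of $G$ lie in the kernel of some $\chi \in X$.
These elements then lie in $G \cap E_\chi$.
This subgroup has index two in $G$, and it is bi-orderable by Proposition~\ref{E_biorder}.
This proves (3).

Finally, let $G_0 = G \cap \pi^{-1}(L)$.
Then $G/G_0 \cong V$, and $G_0$ lies in the metabelian group $\Lambda^d \rtimes L$.
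The ring $\Q[L]$ is a Laurent polynomial ring; let $\Bbbk$ be its field of fractions.
The $\Q[L]$--module $\Lambda^d$ is free of rank $q = 2^n d$.
So $\Lambda^d \rtimes L$ acts faithfully on $\Bbbk^q$, with $(v, l)$ acting as the affine map $y \mapsto ly + v$.
Hence $G_0$ embeds in $\mathrm{GL}_{q+1}(\Bbbk)$, and the induced representation of $G$ is faithful.
This proves (4).
\end{proof}

\begin{remark}
One can also rule out faithful orientation-preserving actions on the circle.
Let $e$ be the order of $G/[G,G]$, and let $P$ be the direct product of $e^2$ copies of $G$.
Then $P$ is solvable and has no generalized torsion.
Suppose that $P$ has such an action.
Since $P$ is amenable, it preserves a probability measure.
So the rotation number is a homomorphism $P \to \R/\Z$, and its kernel fixes a point \cite{Ghys}.
The kernel is therefore left-orderable.
There are only $e$ homomorphisms $G \to \R/\Z$, each of order dividing $e$, so the rotation number restricts to the same one on $e$ of the factors.
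The diagonal copy of $G$ in these factors lies in the kernel, a contradiction.
\end{remark}

\section{Generalized torsion in amenable groups with finite abelianization}
\label{section:forced}

In this section we prove Theorem~\ref{forced}.
We use one standard property of the transfer.
If $N$ is a normal subgroup of finite index in $H$ with a transversal $T \ni 1$, then the transfer is a homomorphism $H \to N/[N,N]$ which sends $x \in N$ to the class of $\prod_{t \in T} t x t^{-1}$.

\begin{proof}[Proof of Theorem~\ref{forced}]
(1) Let $N = [H,H]$, an abelian subgroup of finite index.
If $N$ is trivial, then $H$ is finite and has torsion.
Otherwise take a nontrivial $x \in N$.
The transfer $H \to N$ vanishes on $[H,H]$, so $\prod_{t \in T} t x t^{-1} = 1$.

(2) Suppose that $g$ is not a generalized torsion element.
Let $S$ be the semigroup generated by the conjugates of $g$, so that $1 \notin S$.
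Write $x \le y$ if $x^{-1}y \in S \cup \{1\}$.
This is a partial order on $H$, invariant under left and right multiplication.

The normal closure $N$ of $g$ has finite index, so it is finitely generated.
Hence it is generated by finitely many conjugates $g_1, \dots, g_r$ of $g$.
Put $z = g_1 \cdots g_r$.
Then $1 < g_i \le z$ for each $i$, so every element of $N$ lies between two powers of $z$.
Therefore
\[
p(x) = \min\{ m \in \Z \mid x \le z^m \}
\]
is a well-defined function on $N$.
It is monotone, and it satisfies $p(xy) \le p(x) + p(y)$ and $p(zy) = p(y) + 1$.
For fixed $x \in N$, the function $y \mapsto p(xy) - p(y)$ takes values between $-p(x^{-1})$ and $p(x)$.
Fix a left-invariant mean on the amenable group $N$, and let $\phi(x)$ be the mean of this function.
From
\[
p(xx'y) - p(y) = \big(p(xx'y) - p(x'y)\big) + \big(p(x'y) - p(y)\big)
\]
we see that $\phi \colon N \to \R$ is a homomorphism.
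Moreover $\phi(z) = 1$, and $\phi \ge 0$ on $S$ because $p$ is monotone.

Compose the transfer with $\phi$.
We obtain a homomorphism $H \to \R$ whose value at $z$ is $\sum_{t \in T} \phi(tzt^{-1}) \ge 1$.
This is impossible, since $H$ has finite abelianization.
\end{proof}

\begin{remark}
\label{cyclic}
A solvable group with cyclic abelianization is the normal closure of one element.
So by Theorem~\ref{forced}(2), a nontrivial finitely generated solvable $R^*$--group cannot have finite cyclic abelianization.
The abelianizations of the groups in Theorem~\ref{precise} need at least three generators.
\end{remark}

We do not know what happens in the case between these two.

\begin{question}
Does every nontrivial two-generator solvable group without generalized torsion map onto $\Z$?
\end{question}

\end{document}
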